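\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tup}[1]{\langle #1 \rangle}

\title{From B\"uchi and Streett Automata to\\
Deterministic Parity Automata without Dynamic Names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Piterman's determinization theorems for B\"uchi and
Streett automata, with his bounds on the number of states and on the number of
priorities. The deterministic automaton is a fixed sequence of breakpoint
constructions, each working on the states left over by the earlier ones. Its
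transition is a single loop, and the priority is given by the first position in
the loop at which an event occurs. There is no order of age, no renaming, and
no restructuring of trees. The same argument handles both acceptance
conditions.
\end{abstract}

\section{Introduction}

On finite words, an automaton is determinized by recording the set of states it
can reach \cite{RS59}. On infinite words this record is too coarse. It may
contain an accepting state at every moment although no single run visits
accepting states infinitely often, as the B\"uchi condition demands.

McNaughton proved that B\"uchi automata can nevertheless be determinized, at
the price of a richer acceptance condition \cite{McN66}. Safra obtained
deterministic Rabin automata with $2^{O(n\log n)}$ states \cite{Saf88}, and
later extended his method to Streett automata \cite{Saf92}. A state of his
automaton is a tree of sets. In a transition the nodes spawn children, younger
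branches lose the states they share with older ones, and a node that is covered
by its children absorbs them. Muller and Schupp found a different construction,
also based on trees \cite{MS95}.

For games, synthesis, and tree automata one prefers the parity condition, which
is closed under negation and gives both players memoryless strategies. Piterman
showed how to obtain it directly \cite{Pit07}. He proved that a
nondeterministic B\"uchi automaton with $n$ states has an equivalent
deterministic parity automaton with $2n^nn!$ states and $2n$ priorities. For a
Streett automaton with $k$ pairs his bounds are $2n^n(k+1)^mm!$ states and $2m$
priorities, where $m=n(k+1)$. His device is to name the nodes of Safra's trees
by their order of age and to rename them after every deletion. The name of a
node that survives forever eventually settles, and so can serve as a priority.

Much work has gone into simplifying these constructions. Schewe separated the
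tree from the record of ages and sharpened the count to $O(n!^2)$
\cite{Sch09a}; see also \cite{Red12,SV14}. The approach of Muller and Schupp
was developed in \cite{KW08,FKVW15,FL15,DKMV23}. The simplest earlier
translation to parity automata that we know is that of L\"oding and Pirogov
\cite{LP19}. Its states are tuples of sets ranked by age. A transition splits
the sets and removes duplicate states, deletes empty sets and passes their
ranks to neighbors, and then renumbers the ranks. For Streett automata, the
later constructions \cite{CZ12,TWD20} improve the bounds by refining Safra's
trees. Where these works produce a parity condition, they take it from an order
of age, as Piterman does.

Here we prove both of Piterman's theorems without such an order. For a B\"uchi
automaton we use $n$ \emph{levels}, whose numbers never change. Each level
follows a set of runs and checks whether they keep visiting accepting states.
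It retains the states that are still waiting for a visit, and leaves all other
states to the later levels, sorted into \emph{pools}. When a level loses all
its runs, it starts again on the next nonempty pool in cyclic order. This
search cannot miss an accepting run that stays in one pool. So a level to which
such a run is left either reports success infinitely often, or leaves the run
to the next level. Since each level retains at least one state, the run cannot
pass all $n$ levels.

Compared with the earlier proofs, three things disappear. There are no ages,
hence no renaming and no argument that names settle. There is no tree or tuple
to repair after a step, hence no need to follow a run through merges, collapses
and inherited ranks. Finally, the Streett case needs neither a recursive
transition nor an order on siblings: each level gets a counter and fills two
pools instead of one. What replaces all this is the fact that a cyclic search
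finds a pool that is never empty. The proofs use no earlier result on automata.

The ingredients have precedents. A single level is the breakpoint construction
of Miyano and Hayashi \cite{MH84}, in the form used in \cite{Saf88,CY95}, and
its soundness (Claim~\ref{clm:sound}) is the usual application of K\"onig's
lemma. Removing a state per level recalls the way Kupferman and Vardi reduce
the width of the graph of runs \cite{KV01}. Serving several sets in turn with
one breakpoint construction is an idea from Schewe's complementation
\cite{Sch09b}, and cyclic search replaces appearance records in the automata
built from Zielonka trees \cite{CCF21}. Our treatment of Streett pairs uses
Safra's idea of giving up on a pair \cite{Saf92}. Our states in the B\"uchi
case can be read as Piterman's trees, and we count them by parent pointers as
he does. What is new, to our knowledge, is the transition function and the
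proof of correctness that it allows.

\section{Nondeterministic Automata}

We write $[k]$ for $\{1,\ldots,k\}$. A \emph{nondeterministic automaton}
$\tup{\Sigma,S,\delta,s_0,\alpha}$ consists of a finite alphabet, a finite set
of states, a transition function $\delta:S\times\Sigma\to2^S$, an initial
state, and an acceptance condition. For $A\subseteq S$ put
$\delta(A,\sigma)=\bigcup_{s\in A}\delta(s,\sigma)$. A \emph{run} on a word
$w=w_0w_1\cdots$ is a sequence $r=r_0r_1\cdots$ with $r_0=s_0$ and
$r_{t+1}\in\delta(r_t,w_t)$ for all $t$. A state is \emph{reachable at time
$t$} if it ends a finite run $r_0\cdots r_t$ on $w$.

Three kinds of acceptance condition occur below.
\begin{itemize}
\item A \emph{B\"uchi} condition is a set $\alpha\subseteq S$. An accepting run
  is one that visits $\alpha$ infinitely often.
\item A \emph{Streett} condition of \emph{index} $k$ consists of pairs
  $\tup{R_j,G_j}$ of subsets of $S$, for $j\in[k]$. An accepting run is one
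  that, for each $j$, visits $R_j$ infinitely often or $G_j$ finitely often.
\item A \emph{parity} condition of \emph{index} $k$ gives each state a
  \emph{priority} in $\{0,\ldots,k-1\}$. An accepting run is one in which the
  least priority seen infinitely often is even.
\end{itemize}
The language $L(\cN)$ of an automaton $\cN$ consists of the words that have an
accepting run. The automaton is \emph{deterministic} if every set
$\delta(s,\sigma)$ is a singleton. NBW and NSW stand for nondeterministic
B\"uchi and Streett word automata, and DPW for deterministic parity word
automata. \emph{Almost all} means all but finitely many.

\section{Determinization of B\"uchi Automata}\label{sec:buchi}

We recall the breakpoint construction and then connect $n$ copies of it in
series.

\subsection{The Breakpoint Construction}

This subsection does not depend on the acceptance condition. The construction
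keeps two sets $B\subseteq A\subseteq S$. The set $A$ holds the ends of the
runs it follows, and $B$ the ends of those that have recently visited a target.
A \emph{step} on the letter $\sigma$, with \emph{allowed set} $P$ and
\emph{target} $F$, computes
\[
  A'=\delta(A,\sigma)\cap P,\qquad
  B'=A'\cap\bigl(\delta(B,\sigma)\cup F\bigr).
\]
The step \emph{fails} if $A'=\emptyset$ and \emph{succeeds} if
$B'=A'\neq\emptyset$. Failures and successes are called \emph{events}. The new
pair is $\tup{A',\emptyset}$ after a success and $\tup{A',B'}$ otherwise.

A run that is in $A$ stays in $A$, and prevents failure, as long as it moves
inside the allowed sets. In the absence of successes, such a run enters $B$
when it visits the target, and once in $B$ it stays there. Conversely,
successes yield a run.

\begin{claim}\label{clm:sound}
Suppose that for almost all $t$ the states of $A^t$ are reachable at time $t$,
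and $\tup{A^{t+1},B^{t+1}}$ results from $\tup{A^t,B^t}$ by a step on $w_t$
that does not fail. Suppose that infinitely many steps succeed, and that the
target changes only after a success. Then some run $r$ on $w$ has $r_t\in A^t$
for almost all $t$, and visits infinitely often every set that is the target of
infinitely many steps.
\end{claim}

\begin{proof}
Discard the exceptional times. Let $t_1<t_2<\cdots$ be the times just after the
successes, and let $F_h$ be the target between $t_h$ and $t_{h+1}$. Then
$B^{t_h}=\emptyset$. By induction on $t$ from $t_h$ to $t_{h+1}$, every state
of $A^t$ ends a segment of a run that passes through $A^{t_h},\ldots,A^t$, and
for the states of $B^t$ the segment can be chosen to visit $F_h$. Here we take
$B^{t_{h+1}}$ before it is reset, when it equals $A^{t_{h+1}}$.

Start from any state of $A^{t_h}$ and join such segments backwards. As the
states of $A^{t_1}$ are reachable, we get a finite run $r_0\cdots r_{t_h}$ that
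stays in the sets $A^t$ from time $t_1$ on, and visits $F_g$ between $t_g$ and
$t_{g+1}$ for each $g<h$. These finite runs, for all $h$, form an infinite,
finitely branching tree under extension. K\"onig's lemma gives the run $r$.
\end{proof}

\subsection{From NBW to DPW}

Let $\cN=\tup{\Sigma,S,\delta,s_0,\alpha}$ be an NBW with $n$ states. Level $i$
is a breakpoint construction $\tup{A_i,B_i}$ with a pointer $p_i$ to a pool of
states. It takes $A_i$ out of that pool, retains
\[
  Z_i=A_i\setminus B_i,
\]
and puts $B_i$ into a new pool. The pools are kept apart only to make the
number of states small.

\begin{defi}\label{def:cascade}
Consider a sequence of \emph{levels} $\tup{p_i,A_i,B_i}$, $i\in[n]$, with
$A_1\neq\emptyset$. Its \emph{pools} $P_0,\ldots,P_n$ are set variables.
Initially $P_0=A_1$ and the other pools are empty. Then the levels
$i=1,\ldots,n$ take turns to execute
\begin{equation}\label{eq:pass}
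  P_{p_i}:=P_{p_i}\setminus A_i,\qquad P_i:=B_i.
\end{equation}
We require that each level, when its turn comes, is either
\begin{itemize}
\item \emph{busy}: $B_i\subsetneq A_i\subseteq P_{p_i}$, or
\item \emph{idle}: all pools are empty and the level is
  $\tup{0,\emptyset,\emptyset}$.
\end{itemize}
A \emph{cascade} is such a sequence together with a priority
$c\in\{0,\ldots,2b-1\}$, where $b$ is the number of busy levels.
\end{defi}

The pools are always disjoint subsets of $A_1$, and the busy levels are
$1,\ldots,b$. A busy level removes the nonempty set $Z_i$ from the union of the
pools. Hence \emph{all pools are empty after the last turn}.

\begin{claim}\label{clm:count}
For $n\geq2$ there are fewer than $2n^nn!$ cascades.
\end{claim}

\begin{proof}
Let $a(b)$ be the number of sequences of $b$ disjoint nonempty subsets of $S$.
Then
\begin{equation}\label{eq:a}
  a(b)<(b+1)^n\leq n^n\quad\text{for }1\leq b<n,
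  \qquad a(n)=n!\leq n^{n-1}.
\end{equation}
Fix the number $b$ of busy levels. Level $1$ has $p_1=0$ and empties $P_0$, so
$1\leq p_i<i$ for $2\leq i\leq b$. This leaves $(b-1)!$ choices of pointers.
Pool $i$ receives $B_i$ and ends empty, so
$B_i=\bigcup\{A_h\mid h>i,\ p_h=i\}$. As $A_i=B_i\cup Z_i$, the pointers and
$Z_1,\ldots,Z_b$ determine all the sets, by downward induction on $i$. With the
$2b$ priorities this makes at most $2\,b!\,a(b)$ cascades. By \eqref{eq:a} this
is at most $2n^n(n-1)!$, and strictly less if $b<n$. Sum over $b\in[n]$.
\end{proof}

We define a DPW $\cD$ over $\Sigma$.
\begin{itemize}
\item Its states are the cascades, each with its own priority, and a sink of
  priority $1$.
\item In the initial state level $1$ is $\tup{0,\{s_0\},\emptyset}$, the other
  levels are idle, and $c=1$.
\item To read $\sigma$ in a cascade, set $P_0:=\delta(A_1,\sigma)$ and make the
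  other pools empty. If $P_0=\emptyset$, go to the sink. Otherwise do the
  following for $i=1,\ldots,n$.
  \begin{enumerate}[(a)]
  \item Apply to $\tup{A_i,B_i}$ a step on $\sigma$ with allowed set $P_{p_i}$
    and target $\alpha$.
  \item If it fails, move $p_i$ to the next nonempty pool in cyclic order,
    trying its old value last, and set
    $\tup{A_i,B_i}:=\tup{P_{p_i},\emptyset}$. If all pools are empty, make the
    level idle instead.
  \item Execute \eqref{eq:pass}.
  \end{enumerate}
  Let $i$ be the first level that had an event. The new priority is $2i-3$ if
  it failed and $2i-2$ if it succeeded. If there was no event, the new priority
  is $2n-1$.
\end{itemize}

The result is a cascade. Indeed, level $1$ takes all of $P_0$ and never fails,
so the priority is not negative. After (a) and (b) each level is busy or idle.
A level that ends up idle has just failed, so the priority is at most
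$2(b+1)-3=2b-1$ if $b<n$, and it is at most $2n-1$ in any case.

\begin{thm}\label{thm:equiv}
$L(\cD)=L(\cN)$.
\end{thm}

\begin{proof}
Fix a word $w$. After $t$ letters, $A_1$ is the set of states reachable at time
$t$. If $\cD$ enters the sink then both automata reject, so assume it does not.
Call a level \emph{quiet} if it has only finitely many events. If all levels
are quiet, the priority is eventually $2n-1$. Otherwise let $i$ be the first
level that is not quiet. From some time on, the priority is $2i-3$ when level
$i$ fails, $2i-2$ when it succeeds, and larger at all other times. Therefore
\begin{equation}\label{eq:acc}
  \parbox{0.8\textwidth}{$\cD$ accepts $w$ if and only if some level is not
  quiet and the first such level fails only finitely often.}
\end{equation}

If $\cD$ accepts $w$, this level succeeds infinitely often, and
Claim~\ref{clm:sound} gives an accepting run of $\cN$.

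Conversely, let $r$ be an accepting run of $\cN$ on $w$. Say that $r$ is
\emph{left to level $i$} if there is a pool number $x$ such that, for almost
all $t$, we have $r_t\in P_x$ when the turn of level $i$ comes in the cascade
at time $t$. For $i=n+1$ this refers to the pools after the last turn. Suppose
that $r$ is left to level $i\leq n$ in pool $x$, and discard the finitely many
exceptional times.

\emph{Level $i$ fails only finitely often.} Each failure advances $p_i$
cyclically, and $p_i$ cannot skip the nonempty pool $x$. Among infinitely many
failures, one would therefore set $p_i=x$ and $A_i=P_x$. From then on $r$ stays
in $A_i$ and the level never fails again, a contradiction.

\emph{If level $i$ is quiet, then $r$ is left to level $i+1$.} Consider the
times after its last event. If $r$ is never in $A_i$, it remains in pool $x$.
If it is in $A_i$ at some time, then $p_i=x$ because the pools are disjoint,
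and $r$ stays in $A_i$. By its next visit to $\alpha$ it is in $B_i$, where it
stays. So it is left to level $i+1$ in pool $i$.

Now $r$ is left to level $1$, in pool $0$. It is not left to level $n+1$, as
the pools end empty. By the second statement, some level is not quiet and $r$
is left to the first such level. By the first statement and \eqref{eq:acc},
$\cD$ accepts $w$.
\end{proof}

\begin{thm}[Piterman \cite{Pit07}]\label{thm:buchi}
Every NBW with $n$ states has an equivalent DPW with at most $2n^nn!$ states
and index $2n$.
\end{thm}

\begin{proof}
For $n\geq2$ use Theorem~\ref{thm:equiv} and Claim~\ref{clm:count}, whose
strict inequality leaves room for the sink. An NBW with one state becomes
deterministic when a rejecting sink is added. Give priority $0$ to its
accepting state, if there is one, and priority $1$ to the rest.
\end{proof}

The same count gives Schewe's sharper bound $O(n!^2)$ \cite{Sch09a}. Choosing
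one member of each set and then placing the remaining states shows that
$a(b)\leq(b+1)^{n-b}\,n!/(n-b)!$. As $b!\,(b+1)^{n-b}\leq n!$, the automaton
$\cD$ has at most $\sum_{b=0}^n2\,n!^2/(n-b)!<2e\,n!^2$ states.

\section{Determinization of Streett Automata}

We keep the construction of Section~\ref{sec:buchi} and change what a level
does with its set $Z_i$. Let $\cS=\tup{\Sigma,S,\delta,s_0,\alpha}$ be an NSW
with $n$ states and pairs $\tup{R_1,G_1},\ldots,\tup{R_k,G_k}$, where $k\geq1$.
Put $m=n(k+1)$.

\subsection{The Breakpoint Construction with Several Targets}

Following Safra \cite{Saf92}, we let a set $J\subseteq[k]$ record the pairs for
which we have given up on visits to $R_j$. A run that eventually avoids
$G_J=\bigcup_{j\in J}G_j$, and visits $R_j$ infinitely often for every
$j\in[k]\setminus J$, is accepting. A breakpoint construction can look for such
a run by excluding $G_J$ from its allowed set and cycling through the remaining
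targets, as in Choueka's flag construction \cite{Cho74}. So that there is
always a target, put
\[
  R_0=S,\qquad T(J)=[k]\setminus J\ \text{ for }J\neq[k],\qquad T([k])=\{0\}.
\]

An accepting run may now remain in $A\setminus B$ forever, waiting for $R_j$.
But then it visits $G_j$ only finitely often. So a level passes $A\setminus B$
on as well, in a second pool, with $j$ added to $J$.

\subsection{From NSW to DPW}

\begin{defi}
Consider a sequence of \emph{levels} $\tup{p_i,j_i,A_i,B_i}$, $i\in[m]$, with
$A_1\neq\emptyset$, and put $Z_i=A_i\setminus B_i$. Its \emph{pools}
$P_0,\ldots,P_{2m}$ have \emph{labels} $J_0,\ldots,J_{2m}\subseteq[k]$.
Initially $P_0=A_1$, and the other pools and all labels are empty. Then the
levels $i=1,\ldots,m$ take turns to execute
\begin{equation}\label{eq:spass}
\begin{aligned}
  P_{p_i}&:=P_{p_i}\setminus A_i,\\
  \tup{P_{2i-1},J_{2i-1}}&:=\tup{B_i,J_{p_i}},\\
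  \tup{P_{2i},J_{2i}}&:=\tup{Z_i,J_{p_i}\cup\{j_i\}}
     \quad\text{if }j_i\neq0.
\end{aligned}
\end{equation}
We require that each level, when its turn comes, is either
\begin{itemize}
\item \emph{busy}: $B_i\subsetneq A_i\subseteq P_{p_i}$ and
  $j_i\in T(J_{p_i})$, or
\item \emph{idle}: all pools are empty and the level is
  $\tup{0,0,\emptyset,\emptyset}$.
\end{itemize}
A \emph{Streett cascade} is such a sequence together with a priority
$c\in\{0,\ldots,2b-1\}$, where $b$ is the number of busy levels. The
\emph{depth} of a busy level $i$ is $|J_{p_i}|$.
\end{defi}

Again the pools are disjoint subsets of $A_1$, and the busy levels are
$1,\ldots,b$.

\begin{claim}\label{clm:depth}
There are at most $n$ busy levels of each depth, and all pools are empty after
the last turn.
\end{claim}

\begin{proof}
Follow a state $s\in A_1$ through the pools. The label of its pool starts
empty, and changes only at a level with $s\in Z_i$. There the label gains one
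element, unless it is already $[k]$, in which case $s$ leaves the pools. So the
nonempty sets $Z_i$ of any one depth are disjoint, which proves the first part.
Also, a state lies in at most $k+1$ sets $Z_i$, and if it lies in $k+1$ of them
it leaves the pools. If all levels are busy then $\sum_i|Z_i|\geq n(k+1)$, so
every state leaves. If some level is idle, the pools are empty from its turn
on.
\end{proof}

\begin{claim}\label{clm:scount}
There are fewer than $2n^n(k+1)^mm!$ Streett cascades.
\end{claim}

\begin{proof}
Fix the number $b$ of busy levels. We have $p_1=0$ and $1\leq p_i\leq2i-2$ for
$2\leq i\leq b$, so there are at most $2^{b-1}(b-1)!$ choices of pointers.
These determine the depths: a level pointing to pool $2h-1$ has the depth of
level $h$, and a level pointing to pool $2h$ is one deeper. There are $k-d$
choices of $j_i$ at depth $d<k$ and one at depth $k$. By Claim~\ref{clm:depth}
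this makes at most $(k!)^n$ choices in all.

The sets $Z_i$ of depth $k$ are disjoint and nonempty, so by \eqref{eq:a},
which holds for all $n\geq1$, they can be chosen in at most $n^n$ ways. They
determine all other sets by downward induction on $i$. Indeed, the pools end
empty, so $B_i$ is the union of the $A_h$ with $p_h=2i-1$, and at depths below
$k$ the set $Z_i$ is the union of the $A_h$ with $p_h=2i$.

Including the $2b$ priorities, the number of Streett cascades is at most
\[
  n^n(k!)^n\sum_{b=1}^m2^bb!\;<\;n^n(k!)^n\,2^{m+1}m!
  \;=\;2n^n\bigl(2^{k+1}k!\bigr)^nm!.
\]
The inequality of arithmetic and geometric means gives $k!\leq((k+1)/2)^k$.
Hence $2^{k+1}k!\leq2(k+1)^k\leq(k+1)^{k+1}$.
\end{proof}

We define a DPW $\cD$ over $\Sigma$.
\begin{itemize}
\item Its states are the Streett cascades, each with its own priority, and a
  sink of priority $1$.
\item In the initial state level $i$ is $\tup{2i-2,i,\{s_0\},\emptyset}$ for
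  $i\leq k$, level $k+1$ is $\tup{2k,0,\{s_0\},\emptyset}$, the other levels
  are idle, and $c=1$.
\item To read $\sigma$ in a Streett cascade, set $P_0:=\delta(A_1,\sigma)$ and
  make the other pools and all labels empty. If $P_0=\emptyset$, go to the
  sink. Otherwise do the following for $i=1,\ldots,m$.
  \begin{enumerate}[(a)]
  \item Let $J=J_{p_i}$. If $j_i\notin T(J)$, the level fails. Otherwise apply
    to $\tup{A_i,B_i}$ a step on $\sigma$ with allowed set
    $P_{p_i}\setminus G_J$ and target $R_{j_i}$. If the step succeeds, advance
    $j_i$ cyclically in $T(J)$.
  \item If the level fails, for either reason, move $p_i$ to the next nonempty
    pool in cyclic order, trying its old value last. Set
    $\tup{A_i,B_i}:=\tup{P_{p_i},\emptyset}$ and $j_i:=\min T(J_{p_i})$. If all
    pools are empty, make the level idle instead.
  \item Execute \eqref{eq:spass}.
  \end{enumerate}
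  Let $i$ be the first level that had an event. The new priority is $2i-3$ if
  it failed and $2i-2$ if it succeeded. If there was no event, the new priority
  is $2m-1$.
\end{itemize}

Since $J_0=\emptyset$, level $1$ takes all of $P_0$ and never fails. After (a)
and (b) each level is busy or idle, and a level that ends up idle has just
failed. So, as before, the result is a Streett cascade.

\begin{thm}\label{thm:sequiv}
$L(\cD)=L(\cS)$.
\end{thm}

\begin{proof}
Fix a word $w$. As in Theorem~\ref{thm:equiv}, $A_1$ is the set of reachable
states, we may assume that $\cD$ avoids the sink, and \eqref{eq:acc} holds. The
labels that level $i$ sees depend only on the values $p_h$ and $j_h$ for $h<i$,
and these change only at events. So if all levels before $i$ are quiet, the
labels that level $i$ sees are eventually constant.

Suppose that $\cD$ accepts $w$, and let $i$ be the first level that is not
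quiet. Eventually it stops failing, the pointer $p_i$ and the label $J=J_{p_i}$
are constant, and $A_i$ is disjoint from $G_J$. The level succeeds infinitely
often, so $j_i$ takes every value in $T(J)$ infinitely often.
Claim~\ref{clm:sound} gives a run that eventually avoids $G_J$ and visits $R_j$
infinitely often for all $j\in[k]\setminus J$. This run is accepting.

Conversely, let $r$ be an accepting run of $\cS$ on $w$. Say that $r$ is
\emph{left to level $i$} if all earlier levels are quiet and there is a pool
number $x$ such that, for almost all $t$, we have $r_t\in P_x\setminus G_{J_x}$
when the turn of level $i$ comes at time $t$. For $i=m+1$ this refers to the
pools after the last turn. Suppose that $r$ is left to level $i\leq m$ in pool
$x$. After discarding finitely many times, there are no exceptions and $J=J_x$
is constant.

\emph{Level $i$ fails only finitely often.} The pointer cannot skip pool $x$.
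Among infinitely many failures, one would therefore set $p_i=x$, $A_i=P_x$ and
$j_i\in T(J)$. From then on $j_i$ stays in $T(J)$ and $r$ stays in $A_i$, so
the level never fails again, a contradiction.

\emph{If level $i$ is quiet, then $r$ is left to level $i+1$.} Consider the
times after its last event, when $j=j_i$ is constant. If $r$ is never in $A_i$,
it remains in pool $x$. Otherwise $p_i=x$, and from some time on $r$ stays in
$A_i$. If it is ever in $B_i$ it stays there, and is left in pool $2i-1$, whose
label is $J$. If not, it stays in $Z_i$ and makes no further visit to $R_j$.
Then $j\neq0$, and $r$ visits $G_j$ only finitely often because it is
accepting. So it is left in pool $2i$, whose label is $J\cup\{j\}$.

The run $r$ is left to level $1$, in pool $0$. By Claim~\ref{clm:depth} it is
not left to level $m+1$. Hence some level is not quiet, $r$ is left to the
first such level, and that level fails only finitely often. By \eqref{eq:acc},
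$\cD$ accepts $w$.
\end{proof}

\begin{thm}[Piterman \cite{Pit07}]
Every NSW with $n$ states and index $k$ has an equivalent DPW with at most
$2n^n(k+1)^{n(k+1)}(n(k+1))!$ states and index $2n(k+1)$.
\end{thm}

\begin{proof}
For $k\geq1$ use Theorem~\ref{thm:sequiv} and Claim~\ref{clm:scount}, whose
strict inequality leaves room for the sink. For $k=0$ every run is accepting,
and Theorem~\ref{thm:buchi} applies with $\alpha=S$.
\end{proof}

\section{Conclusions and Future Work}

Piterman's bounds do not depend on keeping track of age. A fixed sequence of
breakpoint constructions already carries a parity condition, and cyclic search
among disjoint pools keeps the number of states within his bounds, for B\"uchi
and Streett automata alike.

For Streett automata, better bounds than Piterman's are known, notably when $k$
is much larger than $n$ \cite{CZ12,TWD20}. We have not reproved them. They rely
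on skipping redundant pairs, and it would be interesting to know whether a
smaller choice of the sets $T(J)$ achieves the same here. We have also not
compared the reachable part of our automata with that of the earlier
constructions on examples. The proof asks only that the search not skip forever
a pool that stays nonempty, which leaves an implementation some freedom.

\begin{thebibliography}{DKMV23}

\bibitem[CCF21]{CCF21}
A.~Casares, T.~Colcombet, and N.~Fijalkow.
Optimal transformations of games and automata using Muller conditions.
In \emph{Proc. ICALP}, 2021.

\bibitem[Cho74]{Cho74}
Y.~Choueka.
Theories of automata on $\omega$-tapes: a simplified approach.
\emph{Journal of Computer and System Sciences}, 8:117--141, 1974.

\bibitem[CY95]{CY95}
C.~Courcoubetis and M.~Yannakakis.
The complexity of probabilistic verification.
\emph{Journal of the ACM}, 42:857--907, 1995.

\bibitem[CZ12]{CZ12}
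Y.~Cai and T.~Zhang.
Can nondeterminism help complementation?
In \emph{Proc. GandALF}, EPTCS 96, pages 57--70, 2012.

\bibitem[DKMV23]{DKMV23}
M.~Dekker, J.~Kloibhofer, J.~Marti, and Y.~Venema.
Proof systems for the modal $\mu$-calculus obtained by determinizing automata.
In \emph{Proc. TABLEAUX}, 2023. arXiv:2307.06897.

\bibitem[FKVW15]{FKVW15}
S.~Fogarty, O.~Kupferman, M.Y. Vardi, and T.~Wilke.
Profile trees for B\"uchi word automata, with application to determinization.
\emph{Information and Computation}, 245:136--151, 2015.

\bibitem[FL15]{FL15}
D.~Fisman and Y.~Lustig.
A modular approach for B\"uchi determinization.
In \emph{Proc. CONCUR}, 2015.

\bibitem[KV01]{KV01}
O.~Kupferman and M.Y. Vardi.
Weak alternating automata are not that weak.
\emph{ACM Transactions on Computational Logic}, 2:408--429, 2001.

\bibitem[KW08]{KW08}
D.~K\"ahler and T.~Wilke.
Complementation, disambiguation, and determinization of B\"uchi automata
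unified. In \emph{Proc. ICALP}, 2008.

\bibitem[LP19]{LP19}
C.~L\"oding and A.~Pirogov.
Determinization of B\"uchi automata: unifying the approaches of Safra and
Muller-Schupp. In \emph{Proc. ICALP}, 2019. arXiv:1902.02139.

\bibitem[McN66]{McN66}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9:521--530, 1966.

\bibitem[MH84]{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32:321--330, 1984.

\bibitem[MS95]{MS95}
D.E. Muller and P.E. Schupp.
Simulating alternating tree automata by nondeterministic automata: new results
and new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theoretical Computer Science}, 141:69--107, 1995.

\bibitem[Pit07]{Pit07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity
automata. \emph{Logical Methods in Computer Science}, 3(3:5):1--21, 2007.

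\bibitem[Red12]{Red12}
R.R. Redziejowski.
An improved construction of deterministic omega-automaton using derivatives.
\emph{Fundamenta Informaticae}, 119:393--406, 2012.

\bibitem[RS59]{RS59}
M.O. Rabin and D.~Scott.
Finite automata and their decision problems.
\emph{IBM Journal of Research and Development}, 3:114--125, 1959.

\bibitem[Saf88]{Saf88}
S.~Safra.
On the complexity of $\omega$-automata.
In \emph{Proc. FOCS}, 1988.

\bibitem[Saf92]{Saf92}
S.~Safra.
Exponential determinization for $\omega$-automata with strong-fairness
acceptance condition. In \emph{Proc. STOC}, 1992.

\bibitem[Sch09a]{Sch09a}
S.~Schewe.
Tighter bounds for the determinisation of B\"uchi automata.
In \emph{Proc. FoSSaCS}, 2009.

\bibitem[Sch09b]{Sch09b}
S.~Schewe.
B\"uchi complementation made tight.
In \emph{Proc. STACS}, 2009. arXiv:0902.2152.

\bibitem[SV14]{SV14}
S.~Schewe and T.~Varghese.
Determinising parity automata.
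In \emph{Proc. MFCS}, 2014. arXiv:1401.5394.

\bibitem[TWD20]{TWD20}
C.~Tian, W.~Wang, and Z.~Duan.
Making Streett determinization tight.
In \emph{Proc. LICS}, 2020. arXiv:2006.16476.

\end{thebibliography}

\end{document}
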